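\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Nuclear gluons from time-reversed photon-jet and dijet production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the gluon distribution of a nucleus can be determined point by point in $x$ from a single proton-nucleus run, in units of the coherent photon flux of the same nucleus. The method compares hadronic photon-jet production, $qg\to q\gamma$, with ultraperipheral dijet production, $q\gamma\to qg$, which is its time reverse. When both samples are weighted by the jet charge and by a cosine of the azimuthal imbalance, the luminosity, the proton parton distributions, the hard amplitudes and the soft radiation cancel at leading power. We obtain a closed next-to-leading-order formula for the nuclear gluon, in which nuclear quarks enter at the level of one percent. It needs no fit function and no proton-proton reference. We also show how the photon flux can be calibrated without a Glauber model, how the same data fix the normalization of Drell-Yan measurements, and how the method extends to larger $x$ and to lighter ions.
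\end{abstract}

\maketitle

\section{Introduction}

At small momentum fraction $x$, the gluon is the most uncertain of the nuclear parton distribution functions (PDFs). Helenius \emph{et al.}~\cite{HLOPP} studied how p+Au collisions at RHIC could constrain it. By reweighting the EPPS16 fit with pseudodata, they found that forward Drell-Yan pairs would reduce the gluon uncertainty by up to 50\%, provided that dijet or photon-jet data from the same run fix the common normalization.

Three features limit that result. The probe is indirect, its correlation with the gluon reaching only about 0.4. The gain depends on the EPPS16 fit function. Finally, the normalization is borrowed from the fit that is being updated. Some outside input of this kind is unavoidable if only hadronic hard processes are used, since their yields do not change when the nuclear PDFs are multiplied by a constant and the luminosity is divided by it.

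Later global fits~\cite{EPPS21,nNNPDF,nCTEQ26} have narrowed the gluon in lead with LHC data, and proton-nucleus Drell-Yan production is now known at next-to-next-to-leading order~\cite{NNLODY}. These fits still rest on a parametrization and on computed hard cross sections, and the mass-number dependence of the gluon remains poorly known~\cite{nCTEQ26,review}. Proposals to read off the gluon without a fit, from prompt photons~\cite{AG} or from combinations of processes~\cite{imaging}, give approximate relations and need a normalized p+p reference.

Here we remove all three limitations by using a parton density that is known in absolute terms, the photon flux $f_\gamma$ of the nuclear Coulomb field. Our main result, valid at leading power and next-to-leading order (NLO), is
\begin{align}
g^A(x,\mu_b)={}&\Big(1-c\,\frac{\alpha_s}{2\pi}\Big)\,8f_\gamma(x)\,\Pi(x,b)\nonumber\\
&-\frac{2\alpha_s}{3\pi}\int_x^1\! dz\,\Sigma^A(x/z,\mu_b)+O(\alpha_s^2).
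\label{main}
\end{align}
The quantity $\Pi$, defined in Eq.~(\ref{Pi}), is a ratio of weighted event counts from one p+$A$ run. The scale $\mu_b$ is set by the weight, and $c\simeq6.63$ is given exactly in Eq.~(\ref{c}). The $\overline{\rm MS}$ distributions $g^A$ and $\Sigma^A$ are the gluon and the quark singlet per nucleon. The singlet term is a correction of about one percent.

The ingredients have a history. Comparing a reaction with its inverse is how the pion spin was found~\cite{pion}. Electromagnetic processes have been used as luminosity monitors~\cite{KV}, and jets in ultraperipheral collisions (UPCs) have been calculated and measured~\cite{UPC,GK,ATLAS}. We use the factorization for recoil-free azimuthal angles of Refs.~\cite{Chien,Fu}, which is the closest technical work; see also Ref.~\cite{Gao}. The charge excess opposite a direct photon was observed by PHENIX~\cite{PHENIX}, and jet charge was combined with transverse-momentum factorization in Ref.~\cite{Kang}. What is new, to our knowledge, is the identity between the hadronic and ultraperipheral samples and the determination of the gluon that follows from it. Our results are analytic, and we present no simulated data.

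\section{Event Samples and Observables}

The proton moves along $+z$. Nuclear distributions and the squared energy $s$ are per nucleon, and $\mathcal L$ is $A$ times the p+$A$ luminosity. We take two efficiency-corrected samples from the same running period:
\begin{itemize}
\item the hadronic sample, with a photon and a jet and no centrality selection;
\item the UPC sample, with two jets and an intact nucleus.
\end{itemize}
Jets have a fixed radius and use the winner-take-all axis~\cite{WTA}, in which each recombination keeps the direction of the harder constituent.

In each event one jet is called the tagged jet. A dijet event is used twice, once with each jet tagged. Let $y$ be the rapidity of the tagged jet, $y'$ that of the other object, and $p_{\rm T}$ their mean transverse momentum. We define
\begin{equation}
x_{1,2}=\frac{p_{\rm T}}{\sqrt s}\big(e^{\pm y}+e^{\pm y'}\big),\qquad
v=\frac{e^{y}}{e^{y}+e^{y'}},
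\end{equation}
together with $\bar v=1-v$ and $\hat s=x_1x_2s$. The pair frame is reached by a longitudinal boost of rapidity $(y+y')/2$. In this frame the tagged jet has $\cos\theta=2v-1$. We keep $v$ away from the endpoints, for example $1/4<v<3/4$.

Both samples are subject to the same veto. In the pair frame, the hadronic energy within an angle $\theta_0$ of the photon direction must be below $E_0$. In the hadronic sample this is the usual isolation of the outgoing photon. In the UPC sample the photon is incoming, so the cone points along $-z$, and the intact nucleus is not counted. The angle $\theta_0$ is small enough that the cone avoids the jets and the incoming colored partons.

\subsection{Construction of the weighted yields}

Let $q_x=p_{\rm T}(\pi-\Delta\phi)$, where $\Delta\phi$ is the azimuthal angle between the two objects. Each entry receives the weight
\begin{equation}
w=Q_J\cos(bq_x),\qquad Q_J=\sum_{h\in J}Q_h\,\frac{p_{{\rm T},h}}{p_{{\rm T},J}},
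\end{equation}
where $Q_J$ is the charge~\cite{FF} of the tagged jet. The sum of weights per unit $dx_1dx_2dv$ is called $X$ in the hadronic sample and $Y$ in the UPC sample. We often display only the argument $v$. The ratio in Eq.~(\ref{main}) is
\begin{equation}
\Pi(x_2,b)=\frac{X(v)Y(v)-X(\bar v)Y(\bar v)}{Y(v)^2-Y(\bar v)^2},
\label{Pi}
\end{equation}
evaluated at any fixed $x_1$ and any $v\neq1/2$.

We set $\mu_b=2e^{-\gamma_E}/b$, take $E_0\sim\mu_b$, and require
\begin{equation}
\Lambda\ll\mu_b\ll p_{\rm T}.
\end{equation}
Here $\Lambda$ stands for the soft scales, including nuclear broadening and the underlying-event energy in the cone. Working at leading power means dropping positive powers of $\mu_b/p_{\rm T}$ and $\Lambda/\mu_b$. We treat quarks as massless and work at first order in the QED coupling of the hard scattering. Table~\ref{channels} lists the Born channels.

\begin{table}[t]
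\caption{\label{channels}Born channels and their roles. The first incoming parton belongs to the proton, and $q$ includes antiquarks.}
\begin{ruledtabular}
\begin{tabular}{lll}
Sample & Channel & Role\\ \hline
Hadronic & $qg\to q\gamma$ & signal\\
 & $gq\to q\gamma$ & cancels in Eq.~(\ref{Pi})\\
 & $q\bar q\to g\gamma$ & zero charge weight\\
UPC & $q\gamma\to qg$ & reference\\
 & $g\gamma\to q\bar q$ & zero charge weight
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Determination of the Nuclear Gluon}

\subsection{The leading-power cross sections in brief}

At leading power, a Born channel $ij\to kl$ with $k$ tagged contributes
\begin{equation}
\mathcal L\;H_{ij\to kl}(\hat s,v)\;S\;B_i^p(x_1)\,B_j^A(x_2)\;J^Q_k\,J_l
\label{fact}
\end{equation}
to the weighted yield. The hard function $H$ is the Born cross section with its infrared-subtracted virtual corrections. The soft function $S$, the beam functions $B$ and the jet functions $J$ describe soft and collinear radiation, and all depend on $b$. For photons, $B^A_\gamma=f_\gamma$ and $J_\gamma=1$. With three colored partons, $H$ and $S$ are numbers in color space.

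Without the veto and the charge weight, this is Eq.~(2) of the first paper in Ref.~\cite{Chien} for boson-jet production. For UPC dijets it is Eq.~(2) of Ref.~\cite{Fu} with one incoming parton replaced by a photon. Through NLO it requires only collinear factorization and the universal one-emission limits~\cite{CS}. The oscillating weight reduces an extra parton to a power correction unless it is soft or collinear. In those limits $q_x$ is a sum of momenta normal to the scattering plane, and its exponential factorizes.

Three points are specific to our observables.

\emph{The veto.} A photon can fragment from a parton, or be resolved into partons. In either case it is accompanied by collinear hadrons, which fall in the cone. The veto restricts their energy fraction to $O(E_0/p_{\rm T})$. The relevant splitting functions are integrable at this endpoint, so both contributions are power suppressed. At leading power the veto therefore acts only on $S$.

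\emph{The charge.} Soft hadrons contribute to $Q_J$ in proportion to their momentum, so the charge weight acts only on the tagged jet function, denoted $J^Q_k$. This function is nonperturbative, but it is the same in both samples. Charge conjugation gives
\begin{equation}
J_g^Q=0,\qquad J^Q_{\bar q}=-J^Q_q .
\label{C}
\end{equation}

\emph{Linear polarization.} Linearly polarized gluon beam and jet functions start at order $\alpha_s$. Their tree-level hard coefficient is proportional to the squared boson mass [Eq.~(5) of the first paper in Ref.~\cite{Chien}], and so vanishes for a real photon. They do not contribute at NLO.

We evaluate all factors at common renormalization and rapidity scales $\mu$ and $\nu$. The rapidity regulator~\cite{eta} is $(\nu/2k^0)^\eta$, with the emitted energy $k^0$ taken in the pair frame. Every hard leg then has the same energy $\sqrt{\hat s}/2$.

\subsection{Relating the two samples}

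We first remove the backgrounds. By Eq.~(\ref{C}), all terms with a tagged gluon vanish, including the whole channel $q\bar q\to g\gamma$. In $g\gamma\to q\bar q$, charge conjugation makes $HS$ the same whether the tagged jet at $v$ is the quark or the antiquark. The two terms cancel because $J^Q_qJ_{\bar q}+J^Q_{\bar q}J_q=0$. Only Compton channels remain.

Next we compare the hard functions. Time reversal and parity relate the amplitude for $q(p_1)g(p_2)\to q(p_3)\gamma(p_4)$ to that for $q(p_3)\gamma(p_4)\to q(p_1)g(p_2)$. Summed over spins and colors, their squares are the same function of $\hat s$ and $(p_1-p_3)^2=-\bar v\hat s$. The same is true after the infrared subtraction, which is related by the same symmetry. The flux and phase-space factors also agree. The only difference is the average over initial colors, so
\begin{equation}
H_{q\gamma\to qg}(\hat s,v)=8\,H_{qg\to q\gamma}(\hat s,v)
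\label{H}
\end{equation}
to all orders in $\alpha_s$. Through one loop $H$ is proportional to $e_q^2$, since a quark loop with one photon and two gluons vanishes by Furry's theorem. At Born level,
\begin{equation}
H_{qg\to q\gamma}=\frac{\pi\alpha\alpha_se_q^2}{3\hat s}\,\frac{1+v^2}{v}.
\label{born}
\end{equation}

The soft functions are equal as well. In the pair frame, let $\mathbf n$ be the direction of the incoming quark and $\mathbf n'$ that of the outgoing quark. In the hadronic process the gluon points along $-\mathbf n$ and the cone along $-\mathbf n'$. In the UPC process the gluon points along $-\mathbf n'$ and the cone along $-\mathbf n$. The reflection that exchanges $\mathbf n$ and $\mathbf n'$ thus maps one geometry onto the other. It preserves the energy of an emission and its momentum normal to the scattering plane, so it preserves the weight, the veto and the regulator.

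It remains to compare the emission probabilities. With $n_i$ the lightlike directions of the colored legs, a soft gluon $k$ is emitted with a probability proportional to
\begin{equation}
-\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\frac{n_i\cdot n_j}{(n_i\cdot k)(n_j\cdot k)}.
\end{equation}
This does not depend on which legs are incoming. Color conservation gives $\mathbf T_q\cdot\mathbf T_g=-C_A/2$ for either quark leg, and $C_A/2-C_F$ for the two quark legs. The sum is therefore unchanged when the quarks are exchanged, and the one-loop soft functions coincide.

The argument extends to two loops. The squared tree-level double-soft current is built from dipoles and is independent of which legs are incoming. In the squared one-loop current, such dependence occurs only in a color tripole, which vanishes for three colored partons~\cite{CG}. Hence
\begin{equation}
S_{q\gamma\to qg}=S_{qg\to q\gamma}+O(\alpha_s^3).
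\label{S}
\end{equation}

Now define
\begin{equation}
K(v)=\frac{H_{qg\to q\gamma}S}{e_q^2},\qquad
V^h(x)=\sum_{q}e_q^2B_q^h(x)J_q^Q,
\end{equation}
where the sum includes antiquarks. By Eq.~(\ref{C}), $V^h$ is a valence combination. The channel $gq\to q\gamma$ is the mirror image of $qg\to q\gamma$ under $z\to-z$, which sends $v$ to $\bar v$. Equations~(\ref{fact}), (\ref{H}) and (\ref{S}) then give
\begin{align}
X(v)={}&\mathcal L\,K(v)\,V^p(x_1)\,B_g^A(x_2)\nonumber\\
&+\mathcal L\,K(\bar v)\,V^A(x_2)\,B_g^p(x_1),\label{X}\\
Y(v)={}&8\mathcal L\,K(v)\,V^p(x_1)\,f_\gamma(x_2)\,J_g .\label{Y}
\end{align}
Introducing the gluon ratio $G^h=B_g^h/J_g$ and eliminating $\mathcal LK$, we find
\begin{equation}
8f_\gamma(x_2)\,X(v)=G^A(x_2)\,Y(v)+W\,Y(\bar v),
\label{XY}
\end{equation}
where $W=G^p(x_1)V^A(x_2)/V^p(x_1)$ is independent of $v$.

We multiply Eq.~(\ref{XY}) by $Y(v)$ and subtract the same product with $v\leftrightarrow\bar v$. The $W$ terms cancel and leave
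\begin{equation}
G^A(x_2,b)=8f_\gamma(x_2)\,\Pi(x_2,b).
\label{id}
\end{equation}
The denominator of $\Pi$ is nonzero in perturbation theory, because Eq.~(\ref{born}) is strictly decreasing in $v$. Since Eq.~(\ref{XY}) is linear, it also holds for mirror-image bins in $v$.

At forward rapidity $W/G^A$ is small. It is the product of the proton's gluon-to-valence ratio at large $x_1$ and the nuclear valence-to-gluon ratio at small $x_2$. There $\Pi$ reduces to $X/Y$.

\subsection{The gluon ratio at next-to-leading order}

We now express $G^A$ through PDFs. The one-loop beam and jet functions are known~\cite{Chien,GLY}, but computing them side by side shows what cancels. Let $a=\alpha_s/2\pi$ and $L=\ln(\mu^2/\mu_b^2)$. In $4-2\epsilon$ dimensions the virtual terms are scaleless, and the real terms contain
\begin{align}
I&=(\mu^2e^{\gamma_E})^\epsilon\!\int\!\frac{d^{2-2\epsilon}k}{\pi^{1-\epsilon}}\frac{e^{ibk_x}}{k^2}
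=e^{\epsilon(L-\gamma_E)}\Gamma(-\epsilon)\nonumber\\
&=-1/\epsilon-L+O(\epsilon).
\end{align}
The splitting functions are
\begin{align}
p_{gg}&=2C_A\Big[\frac1{1-z}+\frac1z-2+z(1-z)\Big],\nonumber\\
p_{gq}&=C_F\Big[\frac{1+(1-z)^2}{z}-\epsilon z\Big],\\
p_{qg}&=T_R\Big[1-\frac{2z(1-z)}{1-\epsilon}\Big].\nonumber
\end{align}

An initial-state splitting shifts $q_x$ by $k_x$. In a final-state splitting the jet axis follows the daughter with $z>1/2$, so the shift is $k_x/z$ and $I$ is multiplied by $z^{-2\epsilon}$. With $t(z)=\{\nu/[(1-z)\sqrt{\hat s}\,]\}^\eta$, the one-loop terms are
\begin{align}
B^{(1)}_{g/j}(z)&=a\,I\,p_{gj}(z)\,t(z),\\
J_g^{(1)}&=a\,I\int_{1/2}^1\!dz\,z^{-2\epsilon}\,(p_{gg}+2n_fp_{qg})\,t(z).
\end{align}

We take $\eta\to0$ first. Let $\beta_0=\frac{11}3C_A-\frac43T_Rn_f$ and $\kappa=-2C_A(\nu/\sqrt{\hat s})^\eta/\eta-\beta_0/2$. Expanding $(1-z)^{-1-\eta}$ in distributions gives
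\begin{align}
p_{gg}\,t&=\kappa\,\delta(1-z)+P_{gg}(z),\\
\int_{1/2}^1\!dz\,(p_{gg}+2n_fp_{qg})_{\epsilon=0}\,t&=\kappa,
\end{align}
where $P_{ij}$ are the leading-order DGLAP kernels, with their endpoint terms. Thus $\kappa$ drops out of $B_g/J_g$, and with it all dependence on $\nu$ and $\hat s$.

The $O(\epsilon)$ terms multiplying the pole of $I$ leave $aC_Fz$ in $B^{(1)}_{g/q}$. In $J_g^{(1)}$ they leave $-ac$, where
\begin{align}
-c=\int_{1/2}^1\!dz\,\big[&2\ln z\,(p_{gg}+2n_fp_{qg})_{\epsilon=0}\nonumber\\
&+4n_fT_R\,z(1-z)\big].
\end{align}
Over $1/2<z<1$, the integrals of $\ln z$ against $\frac1z+\frac1{1-z}$, $1$ and $z(1-z)$ are $-\frac{\pi^2}{12}$, $\frac{\ln2-1}{2}$ and $\frac{\ln2}{12}-\frac{13}{144}$. The integral of $z(1-z)$ is $\frac1{12}$. Therefore
\begin{align}
c={}&C_A\Big(\frac{\pi^2}3+\frac{11}3\ln2-\frac{131}{36}\Big)\nonumber\\
&+n_fT_R\Big(\frac{17}{18}-\frac43\ln2\Big)\simeq6.578+0.010\,n_f .
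\label{c}
\end{align}
This agrees with the jet-function constant in Eq.~(10) of the first paper in Ref.~\cite{Chien}.

The remaining term $aIP_{gj}$ has the pole of the one-loop $\overline{\rm MS}$ PDF, and its logarithm vanishes at $\mu=\mu_b$. We obtain
\begin{align}
G^A(x,b)={}&(1+ac)\,g^A(x,\mu_b)\nonumber\\
&+aC_F\int_x^1\!dz\,\Sigma^A(x/z,\mu_b)+O(\alpha_s^2).
\label{G}
\end{align}
Combining Eqs.~(\ref{id}) and (\ref{G}) proves Eq.~(\ref{main}).

The gluon appears only at the measured $x$, with no convolution. The quark term is bounded, because
\begin{equation}
x\!\int_x^1\!dz\,\Sigma^A(x/z)\le\frac12\max_{\xi\ge x}\,\xi\Sigma^A(\xi).
\end{equation}
Relative to $g^A$ it is at most $(\alpha_s/3\pi)\max(\xi\Sigma^A)/(xg^A)$. For $\alpha_s=0.18$ this is below 1\% whenever $\max(\xi\Sigma^A)\le xg^A/2$, as is typical at small $x$.

This can be compared with the correlation cosine of Ref.~\cite{HLOPP}, the normalized scalar product of two Hessian error vectors. By Eq.~(\ref{G}), the error vector of $G^A$ is a vector parallel to that of $g^A(x,\mu_b)$ plus a quark contribution. If the ratio of their lengths is $\delta<1$, the angle between the error vectors of $G^A$ and $g^A$ is at most $\arcsin\delta$, so
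\begin{equation}
\cos(G^A,g^A)\ge\sqrt{1-\delta^2}.
\end{equation}
This holds in any parametrization. Suppose that the quark term is 1\% of the total, with a relative uncertainty ten times that of the gluon. The cosine still exceeds 0.99, against at most about 0.4 for Drell-Yan production.

\subsection{Fixing the overall normalization}

The absolute scale in Eq.~(\ref{main}) is set by the equivalent-photon flux~\cite{UPC,GK},
\begin{align}
xf_\gamma(x)&=\frac{2Z^2\alpha}{\pi A}\,\Phi(x),\nonumber\\
\Phi(x)&=\int\frac{dr}{r}\,\big[xmr\,K_1(xmr)\big]^2P_0(r).
\label{flux}
\end{align}
Here $m$ is the nuclear mass per nucleon, and $P_0(r)$ is the probability of no further interaction at impact parameter $r$. As usual, we take $P_0$ to be independent of the hard scattering, to vanish for $r<r_-$, which covers the nuclear charge, and to equal one for $r>r_+$.

The Glauber model enters only through $P_0$, and weakly. Since $uK_1(u)\le1$, any change of $P_0$ at $r>r_-$ obeys
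\begin{equation}
|\delta\Phi|\le\frac1{2\pi r_-^2}\int d^2r\,|\delta P_0| .
\end{equation}
For a black disk with cross section $\sigma=\pi r_0^2$, setting $u=xmr_0$,
\begin{align}
\Phi&=uK_0K_1-\tfrac12u^2(K_1^2-K_0^2),\\
\frac{d\ln\Phi}{d\ln\sigma}&=-\frac{(uK_1)^2}{2\Phi}.
\end{align}
For $r_0=7.5$ fm and $x=10^{-2}$, $10^{-3}$ and $10^{-4}$, the values of $\Phi$ are 0.79, 2.96 and 5.26. A 4\% error on $\sigma$, the size of the normalization error assumed in Ref.~\cite{HLOPP}, then changes the flux by 2.0\%, 0.7\% and 0.4\%.

At small $x$ even this dependence can be removed. We split Eq.~(\ref{flux}) at $r_+$ and expand in $u_+=xmr_+$ to find
\begin{align}
\Phi&=\ln(x_0/x)+O(u_+^2\ln^2u_+),\label{log}\\
\ln x_0&=\ln\frac{2e^{-\gamma_E}}{mr_+}-\frac12+\int_{r_-}^{r_+}\frac{dr}{r}P_0(r).\nonumber
\end{align}
All of the nuclear geometry is contained in the single number $x_0$, which the UPC sample itself determines.

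To see this, note that $V^p$ depends on $\hat s$ only through rapidity evolution. This is a multiplicative factor, independent of $x_1$ and of flavor. At fixed $b$, $E_0$ and $\theta_0$, Eq.~(\ref{Y}) therefore has the product form
\begin{equation}
Y=f_\gamma(x_2)\,F_1(x_1)\,F_2(\hat s,v)
\label{rank}
\end{equation}
for some functions $F_1$ and $F_2$. For $\zeta>1$, both cancel in the cross ratio
\begin{align}
\rho&=\frac{Y(x_1,\zeta x_2)\,Y(\zeta x_1,x_2/\zeta)}{Y(x_1,x_2)\,Y(\zeta x_1,x_2)}\nonumber\\
&=\frac{\Phi(\zeta x_2)\,\Phi(x_2/\zeta)}{\Phi(x_2)^2}=1-\frac{\ln^2\zeta}{\Phi(x_2)^2}.
\end{align}
The last step uses Eq.~(\ref{log}), and requires $\zeta x_2mr_+\ll1$. To this accuracy,
\begin{equation}
8x_2f_\gamma(x_2)=\frac{16Z^2\alpha}{\pi A}\,\frac{\ln\zeta}{\sqrt{1-\rho}}.
\end{equation}
The right-hand side of Eq.~(\ref{id}) then contains only $Z$, $A$, $\alpha$ and event counts. This step is statistically expensive, so in practice it is a check on Eq.~(\ref{flux}).

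The UPC sample also solves the original normalization problem for Drell-Yan data. Let $\Pi_{pp}$ be Eq.~(\ref{Pi}) with $X$ taken from a p+p run at the same energy, and $Y$ still taken from the p+$A$ run. The derivation of Eq.~(\ref{id}) now gives $8f_\gamma\Pi_{pp}=(\mathcal L_{pp}/\mathcal L)\,G^p$. For any hard process with yields $N_{pA}$ and $N_{pp}$, it follows that
\begin{equation}
R_{pA}=\frac{8f_\gamma\,\Pi_{pp}}{G^p}\,\frac{N_{pA}}{N_{pp}} .
\end{equation}
Only free-proton PDFs enter $G^p$, and no nuclear prior is used. The Drell-Yan data can then serve to measure the sea quarks in the small correction term of Eq.~(\ref{main}).

\subsection{Accuracy and rates}

If Eq.~(\ref{fact}) holds at relative order $\alpha_s^2$, then Eqs.~(\ref{H}) and (\ref{S}) cancel the two-loop hard and soft functions too. Three corrections remain at that order:
\begin{enumerate}
\item the two-loop terms in $B_g/J_g$;
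\item the product of a one-loop helicity-flip coefficient with the linearly polarized gluon functions;
\item a change in the small $W$ term, from two-loop graphs that are not proportional to $e_q^2$.
\end{enumerate}
We have not evaluated them. The two-loop beam function is known~\cite{GLY}, while Ref.~\cite{Fu} lists the two-loop constant of $J_g$ as missing. We make no claim at still higher orders, where factorization may be violated~\cite{viol}.

The NLO term $ac$ is 19\% at $\alpha_s=0.18$, so the next order could amount to several percent. This is comparable to a conventional normalization error. Its dominant source at NLO, however, is $J_g$, which is calculable and independent of both $x$ and the nucleus.

Power corrections can be tested in the data. At leading power $\Pi$ is independent of $x_1$, $v$ and the veto, and its $b$ dependence follows from DGLAP evolution. The photon and jet efficiencies do not cancel between the samples, and they must be determined by the experiment.

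The smaller sample is the UPC one. From Eqs.~(\ref{H}) and (\ref{born}), its unweighted Born cross section in the Compton channel is
\begin{equation}
\frac{d\sigma}{d\ln x_1\,d\ln x_2\,dv}=Ax_2f_\gamma\,F_2^p(x_1)\,\frac{8\pi\alpha\alpha_s}{3\hat s}\,\frac{1+v^2}{v},
\end{equation}
where $F_2^p$ is the proton structure function. We give two order-of-magnitude estimates, for $1/4<v<3/4$ and per unit area in $(\ln x_1,\ln x_2)$.

For p+Au at 200 GeV, take $x_1=0.5$, $x_2=0.01$, $F_2^p=0.08$ and $\alpha_s=0.2$. The cross section is about 60 nb, or $2\times10^4$ events for the 0.33 pb$^{-1}$ of Ref.~\cite{HLOPP}. The jets lie in the forward acceptance considered there. However, they have $p_{\rm T}\simeq7$ GeV, so power corrections would be large, and forward photon identification would be needed.

For p+Pb at 8.16 TeV, take $x_1=0.1$, $x_2=10^{-3}$, $F_2^p=0.4$ and $\alpha_s=0.14$. The cross section is about 25 nb at $p_{\rm T}\simeq40$ GeV, where the scale separation is much better. With $N$ events the relative statistical error of $X/Y$ is about $1/(D\sqrt N)$, where $D=\langle w\rangle/\langle w^2\rangle^{1/2}$. An assumed $D$ of 0.1--0.2 gives 3--6\% for 1 pb$^{-1}$. A detector simulation would be needed to turn this into a projection.

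\section{Reaching Larger $x$ and Lighter Ions}

The coherent flux falls exponentially above $x\sim1/(mr_0)\simeq0.03$, but the method is not confined to this range. Equation~(\ref{XY}) needs the UPC data only through $U(x_1,\hat s,v)=Y/f_\gamma$. By Eq.~(\ref{rank}),
\begin{equation}
U(x_1,\hat s,v)=\frac{U(x_1,\hat s',v)\,U(x_1',\hat s,v)}{U(x_1',\hat s',v)} .
\end{equation}
The three points on the right can lie within the coherent range when the point on the left does not. Equation~(\ref{id}) then holds with $f_\gamma\Pi$ replaced by Eq.~(\ref{Pi}) with $U$ in place of $Y$. For example, at 8.16 TeV the point $x_1=0.01$, $x_2=0.1$ is reached with $x_1'=0.1$ and $\hat s'=2000$ GeV$^2$. The photon momentum fractions needed are $3\times10^{-3}$, $10^{-2}$ and $3\times10^{-4}$. Antishadowing can thus be measured on the same absolute scale as shadowing.

For two nuclei $A_1$ and $A_2$ at the same $x$ and $b$, the jet function $J_g$ cancels altogether:
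\begin{align}
\frac{(f_\gamma\Pi)_{A_1}}{(f_\gamma\Pi)_{A_2}}&=\frac{g^{A_1}}{g^{A_2}}\Big[1+\frac{2\alpha_s}{3\pi}(h_{A_1}-h_{A_2})+O(\alpha_s^2)\Big],\nonumber\\
h_A&=\frac1{g^A(x)}\int_x^1\!dz\,\Sigma^A(x/z).
\end{align}
The NLO correction is now a difference of two one-percent terms. Because $G^A$ does not depend on $s$, the two runs may have different energies, or take place at different colliders. The $A$ scan advocated in Ref.~\cite{HLOPP} therefore needs neither matched reference runs nor relative luminosities. The cost for light ions is a smaller UPC sample: the factor $Z^2/A$ in the flux is 4 for oxygen and 32 for gold.

\section{Summary}

Hadronic photon-jet production and ultraperipheral dijet production in the same p+$A$ run are related by time reversal. With a jet-charge weight, a recoil-free azimuthal weight and matching vetoes, their ratio gives the nuclear gluon in units of the coherent photon flux, Eq.~(\ref{main}). We derived this relation at leading power through NLO, and showed that the hard functions cancel to all orders and the soft functions through two loops.

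The multi-observable analysis of Ref.~\cite{HLOPP} gave an indirect constraint within a given fit, with a normalization taken from that fit. The present relation is local in $x$, is almost purely gluonic, holds for arbitrary nuclear PDFs, and is normalized by QED. We have not shown that existing data would give a narrower error band than current global fits. That question requires an experimental study, together with the power corrections and the remaining $O(\alpha_s^2)$ terms.

\end{document}
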